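\documentclass[12pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\dicl}{\vec{\chi}_{\ell}}
\newcommand{\dicf}{\vec{\chi}_{f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Heawood-type bound for the dichromatic\\ and list dichromatic numbers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we prove that every oriented graph embeddable on a surface of Euler characteristic $c$ has dichromatic number at most $(2+o(1))\frac{\sqrt{-6c}}{\log_2(-c)}$, and that the same bound holds for the list dichromatic number. This is asymptotically twice the known lower bound. Aboulker, Havet, Knauer and Rambaud had found the order of magnitude of the first parameter, with an unspecified constant, and had left the second one open. We also show that our constant can be lowered if and only if the bound $\log_2 n$ on the order of a largest transitive subtournament of an $n$-vertex tournament can be raised by a constant factor. The main step is to show that oriented graphs with $m$ arcs have list dichromatic number at most $(1+o(1))\sqrt{2m}/\log_2\sqrt{2m}$. This sharpens a theorem of Erd\H{o}s, Gimbel and Kratsch, and extends a theorem of Bensmail, Harutyunyan and Le from tournaments to all oriented graphs.
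\end{abstract}

\section{Introduction}

Throughout, surfaces are closed and connected, and $\log$ is the logarithm in base $2$.

An {\bf oriented graph} is a digraph without loops, parallel arcs or directed cycles of length $2$. We write $n(D)$ and $m(D)$ for the numbers of vertices and arcs of a digraph $D$. If an oriented graph $D$ with at least three vertices can be drawn without crossings on a surface of Euler characteristic $c$, then Euler's Formula gives
\begin{equation}\label{eq:euler}
m(D)\leq 3n(D)-3c.
\end{equation}
From this inequality, Heawood~\cite{He} deduced that, when $c\leq 0$, graphs on such a surface have chromatic number at most
\[
H(c)=\left\lfloor \frac{7+\sqrt{49-24c}}{2}\right\rfloor .
\]
With one exception, this value is attained by a complete graph.

\begin{theorem}[Ringel and Youngs~\cite{RY}, see also~\cite{Ri}]\label{thm:RY}
Every surface of Euler characteristic $c$, apart from the Klein bottle, admits an embedding of the complete graph on $H(c)$ vertices.
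\end{theorem}

We study the directed version of this question. A set of vertices of a digraph $D$ is {\bf acyclic} if it induces no directed cycle. A {\bf dicolouring} of $D$ is a colouring of its vertices whose colour classes are acyclic. The {\bf dichromatic number} $\dic(D)$, introduced by Neumann-Lara~\cite{NL}, is the minimum number of colours in a dicolouring. The {\bf list dichromatic number} $\dicl(D)$ is the least $k$ such that, whenever each vertex is given a list of at least $k$ colours, some dicolouring gives each vertex a colour from its list. Clearly $\dic(D)\leq\dicl(D)$. For a surface $\Sigma$, let $\dic(\Sigma)$ and $\dicl(\Sigma)$ be the maxima of these parameters over the oriented graphs embeddable on $\Sigma$.

\begin{theorem}[Aboulker, Havet, Knauer and Rambaud~\cite{AHKR}]\label{thm:AHKR}
For surfaces $\Sigma$ of Euler characteristic $c\leq -2$, we have $\dic(\Sigma)=\Theta\big(\sqrt{-c}/\log(-c)\big)$.
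\end{theorem}

The upper bound in Theorem~\ref{thm:AHKR} comes with no explicit constant. It rests on a result of Erd\H{o}s, Gimbel and Kratsch~\cite{EGK}: an oriented graph of dichromatic number $k$ has $\Omega(k^2\log^2k)$ arcs. For $\dicl(\Sigma)$, degeneracy gives only $O(\sqrt{-c})$, and finding the growth of this parameter is proposed as a problem in the last section of~\cite{AHKR}.

The undirected case suggests comparing $\Sigma$ with the tournaments on $H(c)$ vertices. Let $\tau(n)$ be the largest integer such that every tournament on $n$ vertices has an acyclic set of size $\tau(n)$. Stearns~\cite{St} and Erd\H{o}s and Moser~\cite{EM} proved, respectively, the first and the second inequality in
\begin{equation}\label{eq:tau}
\log n\leq \tau(n)\leq 2\log n+1 .
\end{equation}
Hence the constant
\[
\kappa=\limsup_{n\to\infty}\frac{\log n}{\tau(n)}
\]
lies between $1/2$ and $1$. To our knowledge, neither of these two bounds on $\kappa$ has been improved. By~\eqref{eq:tau}, tournaments on $n$ vertices have dichromatic number at most $(1+o(1))n/\log n$. Bensmail, Harutyunyan and Le~\cite{BHL} proved the same bound for their list dichromatic number.

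We show that this bound, taken at $n=H(c)$, holds for all oriented graphs on the surface.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a surface of Euler characteristic $c$. Then, as $c\to-\infty$,
\[
(1-o(1))\frac{\sqrt{-6c}}{\log(-c)}\leq \dic(\Sigma)\leq\dicl(\Sigma)\leq (1+o(1))\frac{H(c)}{\log H(c)}=(2+o(1))\frac{\sqrt{-6c}}{\log(-c)} .
\]
\end{theorem}

The lower bound is the one given by the proof in~\cite{AHKR}; the upper bound is new. We do not close the remaining factor of $2$. However, we show that the upper bound is best possible exactly when $\kappa=1$. Set
\[
K=\frac{999+\kappa}{1000},
\]
so that $\kappa\leq K\leq 1$ and $K>0.999$.

\begin{theorem}\label{thm:equiv}
As $\Sigma$ ranges over the surfaces and its Euler characteristic $c$ tends to $-\infty$,
\[
\kappa\leq\limsup\frac{\dic(\Sigma)}{H(c)/\log H(c)}\leq\limsup\frac{\dicl(\Sigma)}{H(c)/\log H(c)}\leq K .
\]
In particular, for each of $\dic(\Sigma)$ and $\dicl(\Sigma)$, the constant $2$ in Theorem~\ref{thm:main} can be replaced by a smaller one if and only if there is $\eps>0$ such that $\tau(n)\geq(1+\eps)\log n$ for all large $n$.
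\end{theorem}

Both theorems follow from a bound in terms of the number of arcs, which contains the results of~\cite{EGK} and~\cite{BHL} quoted above.

\begin{theorem}\label{thm:arcs}
Every oriented graph $D$ with $m$ arcs satisfies, as $m\to\infty$,
\[
\dicl(D)\leq (K+o(1))\frac{\sqrt{2m}}{\log\sqrt{2m}} .
\]
\end{theorem}

Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:results}, we prove a fractional version of Theorem~\ref{thm:arcs}, pass from it to lists, and then apply the result to surfaces.

\section{Preliminaries}\label{sec:prelim}

The out- and in-neighbourhoods of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and its degree is $d(v)=|N^+(v)|+|N^-(v)|$. For a real function $w$ and a finite set $S$, we write $w(S)=\sum_{v\in S}w(v)$. We set $x_+=\max\{x,0\}$. Every oriented graph extends to a tournament, so any $n$ of its vertices include an acyclic set of size $\tau(n)\geq\log n$.

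\subsection{Fractional dicolourings}

A {\bf fractional dicolouring} of $D$ assigns non-negative masses to the acyclic sets of $D$, the empty set included, so that for each vertex the sets containing it have total mass $1$. The {\bf fractional dichromatic number} $\dicf(D)$ is the least total mass of a fractional dicolouring (see~\cite{MW}). Subsets of acyclic sets are acyclic, so asking for mass at least $1$ at each vertex gives the same minimum. By linear programming duality, $\dicf(D)$ is the maximum of $w(V(D))$ over all $w\geq0$ such that $w(A)\leq1$ for every acyclic set $A$.

For every vertex $v$, we have
\begin{equation}\label{eq:extend}
\dicf(D)\leq\max\{\dicf(D-v),\,d(v)+1\}.
\end{equation}
Indeed, take a fractional dicolouring of $D-v$ whose total mass is the right-hand side. The sets containing a neighbour of $v$ have mass at most $d(v)$, so we can add $v$ to other sets of total mass $1$.

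\subsection{Averaging}

We use Markov's inequality in the following form.

\begin{lemma}\label{lem:markov}
Let $0<\eps\leq1$. If a function from a non-empty finite set $Y$ to $[0,t]$ has mean $\mu$, then it is at most $\mu+\eps t$ on at least $\eps|Y|/2$ elements.
\end{lemma}

\begin{proof}
We may assume $t>0$. The other elements form a proportion at most $\frac{\mu}{\mu+\eps t}\leq\frac1{1+\eps}\leq 1-\frac\eps2$.
\end{proof}

Let $(S_z)_{z\in Z}$ be a non-empty finite family of subsets of a finite set $A$. The {\bf frequency function} of a non-empty set $Y\subseteq Z$ is the function $q_Y$ on $A$ defined by $q_Y(v)=|\{z\in Y: v\in S_z\}|/|Y|$. Thus $q_Y(U)$ is the mean of $|S_z\cap U|$ over $z\in Y$. The next lemma is proved by the usual energy increment, as in the weak regularity lemma~\cite{FK}.

\begin{lemma}\label{lem:regular}
For every $\eps\in(0,1)$, there is $\delta(\eps)\in(0,1)$ with the following property. For every family $(S_z)_{z\in Z}$ as above, there is $Y\subseteq Z$ with $|Y|\geq\delta(\eps)|Z|$ such that, for each $U\subseteq A$, all but at most $\eps|Y|$ elements $z\in Y$ satisfy
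\[
|S_z\cap U|\leq q_Y(U)+\eps|A| .
\]
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Set $e(Y)=\frac1{|A|}\sum_{v\in A}q_Y(v)^2\in[0,1]$. Suppose that $Y$ fails the condition for some $U$. Let $Y_1$ consist of the elements of $Y$ violating the inequality, and let $Y_2=Y\setminus Y_1$. Then $|Y_1|>\eps|Y|$, and $|Y_2|\geq\eps|Y|/2$ by Lemma~\ref{lem:markov}. Since $q_{Y_1}(U)-q_Y(U)>\eps|A|$, the Cauchy--Schwarz inequality gives
\[
\sum_{i=1}^2\frac{|Y_i|}{|Y|}e(Y_i)-e(Y)=\sum_{i=1}^2\frac{|Y_i|}{|Y|}\cdot\frac1{|A|}\sum_{v\in A}\big(q_{Y_i}(v)-q_Y(v)\big)^2\geq\eps^3 .
\]
So $e(Y_i)\geq e(Y)+\eps^3$ for some $i$, and we replace $Y$ by $Y_i$. Starting from $Z$, this happens at most $\eps^{-3}$ times. We may therefore take $\delta(\eps)=(\eps/2)^{\eps^{-3}}$.
\end{proof}

\subsection{Building large acyclic sets}

The first lemma of this subsection says how much of a weighted acyclic set $A$ must be given up to make room for new vertices from a set $Z$. It is a weighted relative of the pigeonhole step in proofs of the Erd\H{o}s--Stone theorem, such as the one in~\cite{BE}.

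\begin{lemma}\label{lem:exchange}
Let $s,\Phi>0$ and $0<\theta\leq1$. Let $A$ be a finite set with real weights $w(v)\leq\Phi$, and let $(S_z)_{z\in Z}$ be a non-empty finite family of subsets of $A$, each of size at most $t$. Then there are a set $A'\subseteq A$ and a non-empty set $Z'\subseteq Z$ such that $S_z\cap A'=\emptyset$ for all $z\in Z'$, and
\[
w(A')+s\log|Z'|\geq(1-\theta)w(A)+s\log|Z|-ts\log\frac{2^{\Phi/s}-1}{2^{\theta\Phi/s}-1}.
\]
\end{lemma}

\begin{proof}
By scaling, we may assume $s=1$. Removing the elements of non-positive weight from $A$ does not decrease the right-hand side, so we may also assume that all weights are positive. For $x>0$, let $g(x)=(2^{\theta x}-1)/(2^x-1)$. As $y\mapsto y^\theta$ is concave, $g$ is non-increasing, and $0<g\leq 1$.

Form a random set $J\subseteq A$ by taking each $v$ independently with probability $\frac{1-2^{-\theta w(v)}}{1-2^{-w(v)}}$, and let $I_v$ be the indicator of $v\in J$. Then
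\[
\mathbb E\big[2^{-w(v)I_v}\big]=2^{-\theta w(v)}\qquad\text{and}\qquad \mathbb E\big[I_v\,2^{-w(v)I_v}\big]=2^{-\theta w(v)}g(w(v)).
\]
Hence the set $Z_J=\{z\in Z:S_z\subseteq J\}$ satisfies
\[
\mathbb E\big[2^{-w(J)}|Z_J|\big]=2^{-\theta w(A)}\sum_{z\in Z}\prod_{v\in S_z}g(w(v))\geq2^{-\theta w(A)}|Z|\,g(\Phi)^t .
\]
Choose $J$ for which $2^{-w(J)}|Z_J|$ is at least its mean, and take $A'=A\setminus J$ and $Z'=Z_J$.
\end{proof}

The second lemma allows us to take new vertices from two sets at once. The structure it finds is a directed counterpart of the books used in Ramsey theory (see for instance~\cite{CGMS}).

\begin{lemma}\label{lem:book}
Let $\rho\geq 0$ and $\eps>0$ with $\rho+\eps<1$. Let $X$ and $Z$ be disjoint non-empty sets of vertices of an oriented graph such that every vertex of $Z$ has at most $\rho|X|$ in-neighbours in $X$. Then there is an acyclic set $B\subseteq X$ with $|B|\geq\log(\eps|X|)$ such that at least $(1-\rho-\eps)^{|B|}|Z|$ vertices of $Z$ have no in-neighbour in $B$.
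\end{lemma}

\begin{proof}
We claim that, for every $j\geq1$ and every non-empty vertex set $Y$, there is a measure $\mu_{Y,j}$ of total mass at most $1$ on the acyclic $j$-subsets of $Y$ such that
\begin{equation}\label{eq:spread}
\mu_{Y,j}\big(\{B:B\subseteq U\}\big)\geq\left(\frac{(|U|-2^{j-1}+1)_+}{|Y|}\right)^j\qquad\text{for all }U\subseteq Y.
\end{equation}
For $j=1$, take the uniform measure. Let $j\geq2$. For $x\in Y$, set $Y_x^1=Y\cap N^+(x)$ and $Y_x^2=Y\setminus(Y_x^1\cup\{x\})$. If $B\subseteq Y_x^i$ is acyclic, then so is $B\cup\{x\}$, because $x$ is a source or a sink in it. For each $x$, each non-empty $Y_x^i$ and each acyclic $(j-1)$-subset $B$ of $Y_x^i$, add to $B\cup\{x\}$ the mass
\[
\frac1{|Y|}\cdot\frac{|Y_x^i|}{|Y|}\cdot\mu_{Y_x^i,j-1}(B).
\]
The total mass is at most $1$. For $x\in U$, we have
\[
\sum_{i=1}^2\big(|U\cap Y_x^i|-2^{j-2}+1\big)_+\geq(|U|-2^{j-1}+1)_+ .
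\]
The function $y\mapsto y^{j-1}$ is convex on $[0,\infty)$ and vanishes at $0$. So, by induction and Jensen's inequality, each $x\in U$ contributes at least $\frac1{|Y|}\big((|U|-2^{j-1}+1)_+/|Y|\big)^{j-1}$ to the left-hand side of~\eqref{eq:spread}. Summing over $x\in U$ proves the claim.

If $\eps|X|<1$, take $B=\emptyset$. Otherwise, let $j=\lfloor\log(\eps|X|)\rfloor+1$. By~\eqref{eq:spread}, for every $z\in Z$, the subsets of $X\setminus N^-(z)$ have $\mu_{X,j}$-mass at least $(1-\rho-\eps)^j$. Summing over $z$ shows that some $B$ is as required.
\end{proof}

\subsection{Two numerical inequalities}

For $0<u\leq a\leq1$, we define the following functions of $(a,u)$:
\begin{equation}\label{eq:param}
\begin{gathered}
\rho=\frac{au}2,\qquad \theta=-\frac ua\log(1-\rho),\qquad b=(1-\theta)a=a+u\log(1-\rho),\\
\gamma=u\log\frac{2^{a/u}-1}{2^{\theta a/u}-1}=u\log\frac{(2^{a/u}-1)(1-\rho)}{\rho},\qquad T=1-\theta-\frac{\gamma u}2 .
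\end{gathered}
\end{equation}
Note that $0<\theta\leq1$ and $\gamma\geq0$, and that $b>0$ if $a<1$. For $r\geq1$, set $\beta_r=\log\frac{2r}{r+1}\in[0,1)$. The next lemma contains all the computation needed in the proof of Theorem~\ref{thm:frac}.

\begin{lemma}\label{lem:num}
For every $a\in(0,1]$, there are $a_1\in[a,1]$ and $u_0\in[0.22,a_1]$ such that the following hold.
\begin{itemize}
\item[(i)] If $0<u\leq u_0$, then $T(a_1,u)\geq1-0.998u$.
\item[(ii)] If $u_0\leq u\leq a$, then there is $r\in[1,4]$ such that, with $b=b(a,u)$, the number $R=\beta_rT(a,u)-\frac{ab}2\log r$ satisfies
\[
R\geq0\qquad\text{and}\qquad u+b+R\geq1+\frac{1-a}{999}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $a_0,a_1,u_0$ and $r$ from the first row of Table~\ref{tab} in which $a\leq a_1$. The other entries of the table are values of the elementary functions $\lambda$ and $G$ defined in~\eqref{eq:lambda} and~\eqref{eq:G} below.

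\begin{table}[!hbtp]
\begin{center}
\begin{tabular}{|c|c|c|c||c||c|c|c|c|}
\hline
$a_0$&$a_1$&$u_0$&$r$&$\lambda(a_1,u_0)$&$G(a_0,u_0)$&$G(a_1,u_0)$&$G(a_0,a_0)$&$G(a_1,a_1)$\\
\hline\hline
0.35&0.50&0.35&4&0.989&1.006&1.016&1.006&1.009\\ \hline
0.50&0.60&0.33&3.1&0.997&1.004&1.007&1.009&1.003\\ \hline
0.60&0.70&0.30&2.6&0.995&1.001&1.006&1.015&1.001\\ \hline
0.70&0.82&0.27&2&0.997&1.005&1.027&1.038&1.010\\ \hline
0.82&1&0.22&1&0.993&1.009&1.183&1.155&1 (exactly)\\ \hline
\end{tabular}
\caption{\label{tab} Values of $\lambda$, rounded up, and of $G$, rounded down.}
\end{center}
\end{table}

(i) Let $h(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$ and $t=a/u\geq1$. From~\eqref{eq:param}, we get $T=1-\lambda u$, where
\begin{equation}\label{eq:lambda}
\lambda(a,u)=\frac{h(\rho)+\rho\log(2^t-1)}a .
\end{equation}
When $\rho\leq1/5$, we have
\[
2\,\frac{\partial\lambda}{\partial u}=\log\frac{1-\rho}\rho+\log(1-2^{-t})-\frac t{2^t-1}\geq2-1-1=0 .
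\]
In every row $a_1u_0/2\leq 1/5$. So $\lambda(a_1,u)\leq\lambda(a_1,u_0)\leq0.998$ for $u\leq u_0$.

\medskip
(ii) There is nothing to prove if $a<0.35$, so we assume $a_0\leq a\leq a_1$. We first bound $T$ by a polynomial. Insert in~\eqref{eq:lambda} the inequalities $h(\rho)\ln2\leq\rho\ln(e/\rho)-\rho^2/2$ and $e^x-1\leq xe^{x/2+x^2/24}$, the latter with $x=t\ln2$. This gives
\[
1-T\leq\varphi(u)+a\left(\frac u4-\frac{u^3}{8\ln2}\right)+\frac{a^2\ln2}{48},\qquad\text{where }\ \varphi(u)=\frac{u^2}2\log\frac{2e\ln2}{u^2}.
\]
The function $\varphi$ is convex up to a point $u^*\approx0.433$ and concave afterwards. We have $\varphi(0.53)<0.5262$ and $1.22<\varphi'(0.53)<1.2207$, so the tangent at $0.53$ shows that $\varphi(u)\leq1.22u-0.12$ on $[u^*,1]$. As $\varphi(1/4)<0.185$, convexity extends this inequality to $[1/4,1]$. Moreover, $\frac1{8\ln2}>0.18$, $\frac{\ln2}{48}<0.015$, and $0.09u-0.18u^3\leq0.06/\sqrt6<0.025$. Hence, for $u\geq1/4$,
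\[
T(a,u)\geq T_0(a,u):=1.12-1.22u-a(0.025+0.16u+0.015a).
\]
Set
\begin{equation}\label{eq:G}
G(a,u)=u+b(a,u)\left(1-\frac a2\log r\right)+\beta_rT_0(a,u).
\end{equation}
In every row, $u_0\geq1/4$ or $\beta_r=0$. Thus $u+b+R\geq G(a,u)$ on the trapezoid defined by $a_0\leq a\leq a_1$ and $u_0\leq u\leq a$.

On this trapezoid $a\log r\leq1$. Also, $b=a-\sum_{i\geq1}c_ia^iu^{i+1}$ with all $c_i>0$. It follows that $G$ is concave along three kinds of segments.
\begin{itemize}
\item For fixed $a$, the function $b$ is concave in $u$, and $T_0$ is affine in $u$.
\item For $u=u_0$, the function $b$ is concave and increasing in $a$. So its product with the positive, non-increasing, affine function $1-\frac a2\log r$ is concave. The function $T_0$ is concave in $a$ too.
\item For $u=a$, the functions $a(1-\frac a2\log r)$ and $T_0(a,a)$ are concave. For $k\geq3$, the function $a^k(1-\frac a2\log r)$ is convex, since its second derivative is $ka^{k-2}\big(k-1-\frac{k+1}2a\log r\big)\geq0$.
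\end{itemize}
Therefore $G(a,u)-1-\frac{1-a}{999}$ attains its minimum over the trapezoid at a corner, where it is non-negative by Table~\ref{tab}. Finally, if $R<0$, we replace $r$ by $1$. This makes $R=0$ and increases $u+b+R$.
\end{proof}

\section{Bounds on the dichromatic numbers}\label{sec:results}

For an integer $m\geq 0$, set
\[
F(m)=\sum_{i=1}^m\frac1{\sqrt{2i}\,\log\sqrt{2i}}.
\]
The terms of this sum are decreasing, and $F(m)=(1+o(1))\sqrt{2m}/\log\sqrt{2m}$.

\subsection{The fractional bound}

\begin{theorem}\label{thm:frac}
For every $K'>K$, there is a constant $C$ such that $\dicf(D)\leq K'F(m(D))+C$ for every oriented graph $D$.
\end{theorem}

Let us first describe the argument. In a minimal counterexample, an optimal dual weighting bounds the degree of each vertex in terms of its weight. An optimal fractional dicolouring then supplies a heavy acyclic set that has few arcs, in one direction, to a prescribed set of vertices. We exchange part of this acyclic set for new vertices, and obtain an acyclic set that is heavier than the dual weighting allows. If many vertices are light, one exchange suffices. Otherwise we make two exchanges and combine them with Lemma~\ref{lem:book}.

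\begin{proof}
Fix $K'>K$, and suppose that no constant works. For each integer $C\geq2$, let $D$ be a counterexample with as few vertices as possible. Asymptotic notation refers to $C\to\infty$. Set
\[
V=V(D),\quad m=m(D),\quad k=\dicf(D),\quad N=\sqrt{2m},\quad L=\log N,\quad \Lambda=L/K',\quad W=k\Lambda .
\]
By minimality, every vertex $v$ satisfies
\begin{equation}\label{eq:critical}
\dicf(D-v)\leq K'F(m-d(v))+C<k-\frac{K'd(v)}{NL}.
\end{equation}
With~\eqref{eq:extend}, this gives $d(v)\geq k-1>C-1$. In particular, $L\to\infty$.

By duality, there is a non-negative weighting $w$ of $V$ with $w(V)=W$ such that
\begin{equation}\label{eq:dual}
w(A)\leq\Lambda\quad\text{for every acyclic set }A.
\end{equation}
Since $W-w(v)\leq\Lambda\dicf(D-v)$, Eq.~\eqref{eq:critical} yields $w(v)\geq d(v)/N$. Summing over $v$, we get $W\geq N$, and so
\begin{equation}\label{eq:degree}
d(v)\leq w(v)W\quad\text{for every vertex }v.
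\end{equation}
Thus $w(v)\geq\frac{k-1}{k\Lambda}\geq\frac1{2\Lambda}$, and by~\eqref{eq:dual} every acyclic set has size $O(L^2)$.

All weights lie in $[\frac1{2\Lambda},\Lambda]$. So we can partition $V$ into $O(L\log L)$ classes, within each of which the weights differ by a factor at most $1+1/L$. Set $M=N/L^5$, call a class {\bf big} if it has at least $M$ vertices, and let $V'$ be the union of the big classes. The other classes have total weight $O(M\Lambda L\log L)$, so
\begin{equation}\label{eq:mass}
w(V')=\big(1-o(L^{-2})\big)W .
\end{equation}
An optimal fractional dicolouring gives a random acyclic set containing each vertex with probability $1/k=\Lambda/W$. Intersecting it with $V'$ and taking expectations, we obtain:
\begin{equation}\label{eq:primal}
\text{for every }f\colon V'\to\mathbb R,\text{ some acyclic set }A\subseteq V'\text{ satisfies }f(A)\geq\frac{\Lambda}{W}f(V').
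\end{equation}

Let $a$ be the largest weight in $V'$. The big class in which it occurs contains an acyclic set of size $\tau(\lceil M\rceil)\geq(1-o(1))L/\kappa$. By~\eqref{eq:dual}, $a\leq(1+o(1))\kappa/K'$. Hence, for large $C$,
\begin{equation}\label{eq:a}
a<\kappa/K\leq1 .
\end{equation}
Let $a_1$ and $u_0$ be given by Lemma~\ref{lem:num}. In each of the following two cases, we find an acyclic set violating~\eqref{eq:dual}.

\bigskip
\noindent\underline{Case 1}: the largest weight $u$ of some big class is at most $u_0$.

Let $\theta,\gamma,T$ be the values of the functions in~\eqref{eq:param} at $(a_1,u)$. By Lemma~\ref{lem:num}~(i), $T\geq1-0.998u$, and in particular $\gamma\leq2$. Since $uL\geq K'/2$, any term that is $o(1)$ is also $o(uL)$.

By~\eqref{eq:degree}, after reversing all arcs if necessary, the class contains a set $Z$ of $\lceil M/2\rceil$ vertices of out-degree at most $uW/2$. Let $q$ be the frequency function of $Z$ for the sets $N^+(z)\cap V'$, so that $q(V')\leq uW/2$. Set $f=(1-\theta)w-\gamma q$. By~\eqref{eq:mass} and~\eqref{eq:primal}, there is an acyclic set $A\subseteq V'$ with $f(A)\geq T\Lambda-o(1)$.

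Apply Lemma~\ref{lem:markov} with $\eps=L^{-3}$, and recall that $|A|=O(L^2)$. We get a set $Z_1\subseteq Z\setminus A$ with $\log|Z_1|=L-o(L)$ such that $|N^+(z)\cap A|\leq q(A)+o(1)$ for all $z\in Z_1$. Now apply Lemma~\ref{lem:exchange} to the sets $N^+(z)\cap A$, $z\in Z_1$, with $s=u$ and $\Phi=a_1$. It gives $A_1\subseteq A$ and a non-empty set $Z_2\subseteq Z_1$, with no arc from $Z_2$ to $A_1$, such that
\[
w(A_1)+u\log|Z_2|\geq f(A)+uL-o(uL).
\]
Let $B\subseteq Z_2$ be an acyclic set of size at least $\log|Z_2|$. As $\log|Z_2|\leq L$, we have $w(B)\geq u\log|Z_2|-u$. The set $A_1\cup B$ is acyclic, and
\[
w(A_1\cup B)\geq T\Lambda+uL-o(uL)\geq\Lambda\big(1+(K'-0.998-o(1))u\big)>\Lambda,
\]
a contradiction.

\bigskip
\noindent\underline{Case 2}: the largest weight of every big class exceeds $u_0$.

All weights in $V'$ now lie between $u_0-o(1)$ and $a$. So the acyclic subsets of $V'$ have size at most $5\Lambda$, and $|V'|\geq w(V')=(1-o(1))W$. Fix a small $\eps\in(0,1/10)$, and set
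\[
\eta=\eps^4\delta(\eps/4)/3\qquad\text{and}\qquad\eps'=\eps\eta .
\]
From now on, $C$ is large in terms of $\eps$, and the constants implied in $O(\eps L)$ are absolute.

\medskip
\noindent{\it Step 1: two sets $X$ and $Z$ with few arcs from $X$ to $Z$.}
After reversing all arcs if necessary, the big class of largest weight $a$ contains $\lceil M/2\rceil$ vertices of out-degree at most $aW/2$. Apply Lemma~\ref{lem:regular} with parameter $\eps'$ to their out-neighbourhoods in $V'$. Let $X$ be the resulting set and $p$ its frequency function. Then $\log|X|=L-o(L)$, $|X|=o(|V'|)$ and $p(V')\leq aW/2$.

The function $aw/2+\eps-p$ is at most $1$ on $V'$, and its sum over $V'$ is at least $(\eps-o(1))|V'|$. So it is non-negative on at least $\eps|V'|/2$ vertices of $V'\setminus X$. The weights in $V'$ are covered by at most $1/\eps$ intervals $[u-\eps,u]$ with $u_0\leq u\leq a$. By the pigeonhole principle and~\eqref{eq:degree}, there are $u\in[u_0,a]$, a sign $*\in\{+,-\}$ and a set $Z\subseteq V'\setminus X$ with $|Z|\geq\eps^3|V'|$ such that every $z\in Z$ satisfies
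\[
u-\eps\leq w(z)\leq u,\qquad|N^*(z)|\leq uW/2,\qquad p(z)\leq au/2+\eps .
\]
Let $q$ be the frequency function of $Z$ for the sets $N^*(z)\cap V'$. Then $q(V')\leq uW/2$.

\medskip
\noindent{\it Step 2: the acyclic set to be modified.}
Let $\rho,\theta,b,\gamma,T$ be the values of the functions in~\eqref{eq:param} at $(a,u)$. Since $u\geq0.22$, they are bounded by an absolute constant, and $b>0$ by~\eqref{eq:a}. Let $r$ and $R$ be given by Lemma~\ref{lem:num}~(ii), and set
\[
f=\beta_r\big((1-\theta)w-\gamma q\big)-(b\log r)\,p .
\]
Then $f(V')\geq(R-o(1))W$. By~\eqref{eq:primal}, there is an acyclic set $A\subseteq V'$ with
\begin{equation}\label{eq:A}
f(A)\geq R\Lambda-o(L).
\end{equation}

By Lemma~\ref{lem:markov}, there is a set $Z_1\subseteq Z\setminus A$ of size at least $\eps|Z|/3$ whose vertices satisfy $|N^*(z)\cap A|\leq q(A)+\eps|A|$. Apply Lemma~\ref{lem:regular} with parameter $\eps/4$ to the subsets $N^*(z)\cap A$ of $A$, for $z\in Z_1$. Let $Z_2$ be the resulting set and $q'$ its frequency function. We have
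\[
|Z_2|\geq\eta|V'|\qquad\text{and}\qquad q'(A)\leq q(A)+\eps|A| .
\]
Let $X_1$ be the set of those $x\in X\setminus A$ that satisfy both
\begin{align}
|N^+(x)\cap A|&\leq p(A)+\eps|A|,\label{eq:X1a}\\
|N^+(x)\cap Z_2|&\leq(\rho+2\eps)|Z_2|.\label{eq:X1b}
\end{align}
By Lemma~\ref{lem:markov}, at least $\eps|X|/2$ vertices of $X$ satisfy~\eqref{eq:X1a}. As $p(Z_2)+\eps'|V'|\leq(\rho+2\eps)|Z_2|$, the choice of $X$ ensures that at most $\eps'|X|$ vertices of $X$ violate~\eqref{eq:X1b}. Hence $|X_1|\geq\eps|X|/5$, and $\log|X_1|=L-o(L)$.

\medskip
\noindent{\it Step 3: two exchanges.}
Define $w'=(1-\theta)w-\gamma q'$ on $A$, and note that $w'\leq(1-\theta)a=b$. Apply Lemma~\ref{lem:exchange} to the weights $w'$ and the sets $N^+(x)\cap A$, $x\in X_1$, with $s=\Phi=b$ and with $1-\beta_r$ in the role of $\theta$. Since $2^{1-\beta_r}-1=1/r$, we get $A_1\subseteq A$ and a non-empty set $X_2\subseteq X_1$, with no arc from $X_2$ to $A_1$, such that
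\begin{align}
w'(A_1)+b\log|X_2|&\geq\beta_rw'(A)+b\log|X_1|-\big(p(A)+\eps|A|\big)b\log r\notag\\
&\geq f(A)+bL-O(\eps L).\label{eq:first}
\end{align}

Let $Z_3$ be the set of those $z\in Z_2$ that satisfy both
\begin{align}
|N^-(z)\cap X_2|&\leq(\rho+3\eps)|X_2|,\label{eq:Z3a}\\
|N^*(z)\cap A_1|&\leq q'(A_1)+\eps|A|.\label{eq:Z3b}
\end{align}
By~\eqref{eq:X1b} and Lemma~\ref{lem:markov}, at least $\eps|Z_2|/2$ vertices of $Z_2$ satisfy~\eqref{eq:Z3a}. By the choice of $Z_2$, at most $\eps|Z_2|/4$ violate~\eqref{eq:Z3b}. So $|Z_3|\geq\eps|Z_2|/4$, and $\log|Z_3|\geq L-o(L)$.

Apply Lemma~\ref{lem:exchange} to the weights $w$ on $A_1$ and the sets $N^*(z)\cap A_1$, $z\in Z_3$, with $s=u$, $\Phi=a$ and our value of $\theta$. We get $A_2\subseteq A_1$ and a non-empty set $Z_4\subseteq Z_3$ such that $N^*(z)\cap A_2=\emptyset$ for all $z\in Z_4$, and
\begin{align}
w(A_2)+u\log|Z_4|&\geq(1-\theta)w(A_1)+u\log|Z_3|-\gamma\big(q'(A_1)+\eps|A|\big)\notag\\
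&\geq w'(A_1)+uL-O(\eps L).\label{eq:second}
\end{align}

\medskip
\noindent{\it Step 4: the new acyclic set.}
By~\eqref{eq:Z3a}, Lemma~\ref{lem:book} applies to $X_2$ and $Z_4$. Together with~\eqref{eq:tau}, it gives acyclic sets $B\subseteq X_2$ and $B'\subseteq Z_4$, with no arc from $B$ to $B'$, such that
\[
|B|\geq\log(\eps|X_2|)\qquad\text{and}\qquad|B'|\geq\log|Z_4|+|B|\log(1-\rho-4\eps).
\]
Both sets have size at most $5\Lambda$, and $b=a+u\log(1-\rho)$ with $\rho\leq1/2$. Therefore
\begin{align}
w(B\cup B')&\geq a|B|+u|B'|-O(\eps L)\geq b|B|+u\log|Z_4|-O(\eps L)\notag\\
&\geq b\log|X_2|+u\log|Z_4|-O(\eps L).\label{eq:third}
\end{align}
The sets $A_2$, $B'$ and $B$ are disjoint and acyclic. All arcs between $A_2$ and $B'$ go in the same direction, and no arc goes from $B$ to $A_2\cup B'$. So their union is acyclic. Adding~\eqref{eq:A}, \eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:third}, we obtain
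\[
w(A_2\cup B'\cup B)\geq\Lambda\big(R+K'(u+b)\big)-O(\eps L).
\]
Recall that $R\geq0$ and $K\leq1$. By Lemma~\ref{lem:num}~(ii) and~\eqref{eq:a},
\[
R+K(u+b)\geq K\left(1+\frac{1-a}{999}\right)\geq\frac{1000K-\kappa}{999}=1 .
\]
Hence $w(A_2\cup B'\cup B)\geq\Lambda\big(1+0.22(K'-K)\big)-O(\eps L)$. For $\eps$ small enough in terms of $K'$, this contradicts~\eqref{eq:dual}.
\end{proof}

\subsection{From fractional dicolourings to lists}

Theorem~\ref{thm:arcs} is an immediate consequence of the next statement. Its proof is one round of a R\"odl nibble~\cite{Ro}, in which the colour classes are drawn from a fractional dicolouring.

\begin{theorem}\label{thm:list}
For every $K'>K$, there is a constant $C$ such that $\dicl(D)\leq K'F(m(D))+C$ for every oriented graph $D$.
\end{theorem}

\begin{proof}
Fix $K''$ with $K<K''<K'$, and then $\sigma\in(0,1/2)$ such that
\begin{equation}\label{eq:sigma}
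K'(1-e^{-\sigma})>K''\sigma .
\end{equation}
Suppose that no constant works. For each integer $C\geq1$, let $D$ be a counterexample with as few vertices as possible; asymptotic notation again refers to $C\to\infty$. Set $n=n(D)$, $m=m(D)$, $N=\sqrt{2m}$, $L=\log N$ and $k=\lfloor K'F(m)\rfloor+C$. There are lists of size $k$ from which $D$ cannot be dicoloured. By minimality, each $D-v$ can be dicoloured from them, so all degrees are at least $k$. Thus $L\to\infty$. Moreover, $k\geq K'F(m)\geq K'N/(2L)$, and so $n\leq2m/k=O(NL)$.

By Theorem~\ref{thm:frac}, $D$ has a fractional dicolouring of total mass at most $(K+o(1))N/L$. Split each of its sets $A$ into at most $1+|A|/L^3$ sets of size at most $\lceil L^3\rceil$, each receiving the mass of $A$. The total mass grows by at most $n/L^3=o(N/L)$. Adding mass to the empty set, we make the total exactly $K''N/L$. We thus obtain a random acyclic set $S$, of size at most $\lceil L^3\rceil$, that contains each vertex with probability $q=L/(K''N)$. Note that $kq>1/2$.

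Declare each colour {\bf active} independently with probability $\sigma/(kq)$, and draw an independent copy $S_i$ of $S$ for each active colour $i$. Colour $i$ is {\bf offered} to a vertex $v$ if $i$ is active, $i$ is in the list of $v$, and $v\in S_i$. Give each vertex one of the colours offered to it, if there is any. The colour classes are acyclic. Let $D'$ be the subdigraph induced by the uncoloured vertices.

For an arc $xy$, let $q_{xy}$ be the probability that $S$ contains both $x$ and $y$. The expected number of colours offered to $x$ or $y$ is at least $\sigma(2-q_{xy}/q)$. As distinct colours behave independently, $xy$ is an arc of $D'$ with probability at most
\[
\exp\big(-\sigma(2-q_{xy}/q)\big)\leq e^{-2\sigma}+q_{xy}/q .
\]
The sum of $q_{xy}/q$ over all arcs is at most $\lceil L^3\rceil^2/q=o(m)$. By Markov's inequality, with probability at least $1/(L+1)$ we have
\begin{equation}\label{eq:left}
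m(D')\leq(1+1/L)\,\mathbb E[m(D')]\leq(e^{-2\sigma}+o(1))m .
\end{equation}
The number of active colours in a list is binomial with mean $\sigma/q=\sigma K''N/L$. By Chernoff's bound, the probability that it exceeds $(1+1/L)\sigma/q$ for some list is at most $n\exp(-\Omega(N/L^3))=o(1/L)$. So there is an outcome in which~\eqref{eq:left} holds and every list has at most $(\sigma K''+o(1))N/L$ active colours.

By~\eqref{eq:left}, $F(m)-F(m(D'))\geq(1-e^{-\sigma}-o(1))N/L$. It then follows from~\eqref{eq:sigma} that, for large $C$, every list has at least $K'F(m(D'))+C$ inactive colours. Since $D'\neq D$, minimality lets us dicolour $D'$ with inactive colours from its lists. This completes a dicolouring of $D$ from its lists, a contradiction.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equiv}]
Write $H=H(c)$. As $c\to-\infty$, we have $H=(1+o(1))\sqrt{-6c}$ and $\log H=(\frac12+o(1))\log(-c)$.

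For the upper bounds, let $D$ be an oriented graph embeddable on $\Sigma$, and write $\dicl(D)=k+1$. We may assume that $k\geq\log H$, and that deleting any vertex lowers the list dichromatic number. Then all degrees are at least $k$, so $n(D)\leq2m(D)/k$. By~\eqref{eq:euler}, $(1-6/k)\,m(D)\leq-3c$, and hence $\sqrt{2m(D)}\leq(1+o(1))H$. Theorem~\ref{thm:arcs} now gives
\[
\dicl(\Sigma)\leq(K+o(1))\frac H{\log H}.
\]
Since $K\leq1$, this proves the upper bounds of both theorems.

For the lower bounds, we argue as in~\cite{AHKR}. By Theorem~\ref{thm:RY}, when $c<0$ every tournament on $H$ vertices is embeddable on $\Sigma$, so $\dic(\Sigma)\geq H/\tau(H)$. With~\eqref{eq:tau}, this gives the lower bound of Theorem~\ref{thm:main}. Every negative integer is the Euler characteristic of a surface, and $H(c)$ takes every sufficiently large integer value. So it also gives the lower bound of Theorem~\ref{thm:equiv}.

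Finally, if $\kappa=1$, then both upper limits in Theorem~\ref{thm:equiv} equal $1$. If $\kappa<1$, then both are at most $K<1$.
\end{proof}

\section{Concluding remarks}

We have shown that $\dic(\Sigma)$ and $\dicl(\Sigma)$ both lie between $(\frac12-o(1))H(c)/\log H(c)$ and $(1+o(1))H(c)/\log H(c)$. If the lower bound is the truth, then $\tau(n)=(2+o(1))\log n$ by Theorem~\ref{thm:equiv}. Proving this would therefore also settle the problem of Erd\H{o}s and Moser asymptotically.

Theorem~\ref{thm:equiv} identifies the two upper limits when $\kappa=1$, but not when $\kappa<1$. The obstacle is Lemma~\ref{lem:book}, which finds an acyclic set of size about $\log|X|$ rather than $\tau(|X|)$. One may still hope for a full reduction to tournaments that does not require the value of $\kappa$.

\begin{problem}
Is $\dic(\Sigma)$ asymptotic, as $c\to-\infty$, to the largest dichromatic number of a tournament on $H(c)$ vertices?
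\end{problem}

By Theorem~\ref{thm:main}, $\dicl(\Sigma)\leq(2+o(1))\dic(\Sigma)$.

\begin{problem}
Is it true that $\dicl(\Sigma)=(1+o(1))\dic(\Sigma)$ as $c\to-\infty$?
\end{problem}

\end{document}
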